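\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
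\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{expl}[thm]{Example}

\title[Covering classes and regular ideals]{Covering classes, $1$-tilting cotorsion pairs and regular ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\A,\T)$ be a $1$-tilting cotorsion pair over a commutative ring $R$, with Gabriel topology $\G$. Bazzoni and Le Gros proved that $\A$ is covering exactly when the ring of quotients $R_\G$ and the rings $R/J$, $J\in\G$, are perfect. We give a short proof of their theorem, with all its equivalent conditions, which uses neither contramodules nor a Matlis equivalence. The main point is that either side of the equivalence forces $\G$ to be the set of all regular ideals, so that one can work with one element of $R$ at a time. It follows that at most one $1$-tilting cotorsion pair over $R$ provides for covers, and that there is one precisely when $R$ is almost perfect in the sense of Fuchs and Salce.
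\end{abstract}

\maketitle

\section{Introduction}

Whether a class of modules provides for covers often depends on a chain condition in the ring. The model is the theorem of Bass \cite{Bass}: over a commutative ring, projective covers exist if and only if the principal ideals satisfy the descending chain condition, if and only if direct limits of projective modules are projective.

By a theorem of Enochs, any precovering class closed under direct limits is covering. The converse for the left class of a tilting cotorsion pair was established by Angeleri H\"ugel-\v Saroch-Trlifaj \cite{AST}, and later by elementary means by Bazzoni-Positselski-\v S\v tov\'\i\v cek \cite{BPS}. These results do not say over which rings the covers exist.

For $1$-tilting cotorsion pairs over a commutative ring $R$, that question was answered by Bazzoni and Le Gros. By Hrbek's classification \cite{H}, such a pair has the form $(\A,\D_\G)$, where $\G$ is a faithful finitely generated Gabriel topology and $\D_\G$ is the class of $\G$-divisible modules. The main theorem of \cite{BLG} (Theorem 8.19 there) says that $\A$ is covering if and only if $R$ is \emph{$\G$-almost perfect}, meaning that $R_\G$ and all the rings $R/J$ with $J\in\G$ are perfect. It also gives equivalent conditions in terms of direct limits and of the topological ring $\End_R(R_\G/R)$, and asserts that $R\to R_\G$ is then a perfect localisation with $\pdim R_\G\leq 1$.

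The proof in \cite{BLG} passes to a category of contramodules through a generalised Matlis equivalence; see also \cite{BP2}. Its sufficiency part further needs a reduction to local rings, a transfinite induction along Loewy series, and a theorem of Positselski on the projective dimension of flat epimorphisms, whose proof appeared separately in \cite{Pos}.

In this paper we prove the whole theorem without these tools. The simplification comes from a sharper statement (Theorem~\ref{T:main}):
\[
\A \text{ is covering}\ \Longleftrightarrow\
\begin{cases}
\G \text{ is the set of all regular ideals of } R,\\
R_\G \text{ and } R/sR \text{ are perfect for all regular } s\in R.
\end{cases}
\]
If $\A$ is covering, a single split sequence gives a chain condition on the tilting modules. This confines the primes outside $\G$ to finitely many primes outside $\G$, and prime avoidance shows that $\G$ has a basis of principal ideals. The same chain condition then makes $R_\G$ and the rings $R/sR$ perfect. If instead $R_\G$ is assumed to be perfect, prime avoidance applies at once. In both cases $R_\G$ is the total ring of quotients, so no general theory of perfect localisations is needed. The rest is a computation with $\Ext^1$, which gives $\pdim R_\G\leq1$ along the way.

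Several ingredients have earlier sources. Lemma~\ref{L:chain} combines the argument on locally split monomorphisms of \cite{BPS} with a computation from \cite{Bass}. Almost perfect rings with zero-divisors were introduced by Fuchs and Salce, and the equality $\clP_1=\F_1$ in Proposition~\ref{P:F1} is due to them \cite[Theorem 6.1]{FS}; see also Bazzoni-Positselski \cite[Section 8]{BP}, and Bazzoni \cite{Baz} for covers over domains. We give a direct proof of it. The idea of combining primary decomposition with a Nakayama lemma for $\Ext$ comes from \cite{BP} and \cite{Pos}, and Lemma~\ref{L:nakayama} is an elementary form of the lemma used there. The description of $\End_R(Q/R)$ as a completion goes back to Matlis \cite{Mat}. We have not found the reduction to regular ideals in the literature, except that the equality of $R_\G$ with the total ring of quotients is noted for semihereditary rings in \cite[Example 8.20]{BLG}.

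The sections are arranged as follows. Section~\ref{S:prelim} lists the classical results that we quote. Section~\ref{S:gab} determines $\G$ when $R_\G$ is perfect. In Section~\ref{S:cov} we show that $R$ is $\G$-almost perfect when $\A$ is covering. Section~\ref{S:converse} contains the converse and the main theorem.

\section{Preliminaries}\label{S:prelim}

Rings are commutative with a unit, and $\bbN=\{0,1,2,\dots\}$. We write $\Sigma$ for the set of \emph{regular} elements (non-zero-divisors) of $R$ and $Q=\Sigma^{-1}R$ for the total ring of quotients. An ideal is \emph{regular} if it meets $\Sigma$. For a module $M$ and $s\in R$ we put $M[s]=\{x\in M\mid sx=0\}$.

The classes of modules of projective, respectively flat, dimension at most one are denoted by $\clP_1$ and $\F_1$. As usual, $\Add(T)$ and $\Gen(T)$ consist of the direct summands, respectively the quotients, of direct sums of copies of $T$.

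We need one change of rings formula. If $F$ is a flat $R$-module and $N$ is an $R/sR$-module, then
\begin{equation}\label{E:change}
\Ext^1_R(F,N)\cong\Ext^1_{R/sR}(F/sF,N).
\end{equation}

\subsection{Covers and precovers}
Let $\C$ be a class of modules. A map $\phi\colon C\to M$ with $C\in\C$ is a \emph{$\C$-precover} if every map from a module of $\C$ to $M$ factors through $\phi$. It is a \emph{$\C$-cover} if, in addition, each $f\in\End_R(C)$ with $\phi f=\phi$ is an automorphism. The class $\C$ is \emph{precovering} (\emph{covering}) if all modules have $\C$-precovers ($\C$-covers).

\begin{thm}[Enochs, {\cite[Theorem 2.2.8]{Xu}}]\label{T:Enochs}
A precovering class which is closed under direct limits is covering.
\end{thm}

\subsection{Perfect rings}
A ring is \emph{perfect} if all its modules have projective covers. We include the zero ring. The following is the commutative case of results of Bass \cite[Theorem P and Section 6]{Bass}.

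\begin{prop}\label{P:perfect}
For a commutative ring $U$ the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ is perfect.
\item[(ii)] Flat $U$-modules are projective.
\item[(iii)] The principal ideals of $U$ satisfy the descending chain condition; that is, for each sequence $a_1,a_2,\dots$ in $U$ one has $a_1\cdots a_nU=a_1\cdots a_{n+1}U$ for all large $n$.
\item[(iv)] $U$ is a finite product of local rings with $T$-nilpotent (in particular, nil) maximal ideals.
\end{enumerate}
Over such a ring, non-zero modules have simple submodules, and modules of finite flat dimension are projective.
\end{prop}

By (iii), quotient rings of a perfect ring are perfect, and its regular elements are units. Moreover, each of its finitely many maximal ideals has a non-zero annihilator, since it kills a simple submodule of the corresponding local factor.

\subsection{$1$-tilting cotorsion pairs}
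A module $T$ is \emph{$1$-tilting} if $\pdim T\leq1$, $\Ext^1_R(T,T^{(\kappa)})=0$ for all cardinals $\kappa$, and there is an exact sequence
\begin{equation}\label{E:T3}
0\to R\to T_0\to T_1\to0,\qquad T_0,T_1\in\Add(T).
\end{equation}
Its \emph{$1$-tilting class} $\T=\{M\mid\Ext^1_R(T,M)=0\}$ is equal to $\Gen(T)$ \cite[Proposition 1.3]{CT}. The corresponding \emph{$1$-tilting cotorsion pair} is $(\A,\T)$, where
\[
\A=\{A\mid \Ext^1_R(A,D)=0\text{ for all }D\in\T\}.
\]
The class $\A$ is precovering by the Eklof-Trlifaj theorem \cite[Theorem 6.11]{GT}. It contains the projective modules and is closed under direct sums, direct summands and extensions. Also $\Add(T)\subseteq\A\cap\T$. Finally $\A\subseteq\clP_1$, because $\T$ contains all quotients of injective modules.

\section{Gabriel topologies}\label{S:gab}

We refer to \cite[Chapters VI, IX and XI]{Ste} for Gabriel topologies and recall only what is used. A Gabriel topology $\G$ on $R$ is a filter of ideals, and it is closed under products \cite[Lemma VI.5.3]{Ste}. It is \emph{faithful} if its members have zero annihilator, and \emph{finitely generated} if each member contains a finitely generated member. We let $\D_\G$ be the class of modules $D$ with $JD=D$ for all $J\in\G$.

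By \cite[Theorem 3.16]{H}, the assignment $\G\mapsto\D_\G$ is a bijection from the faithful finitely generated Gabriel topologies onto the $1$-tilting classes. \emph{From now on $\G$ is such a topology and $(\A,\D_\G)$ is its $1$-tilting cotorsion pair.}

\subsection{Rings of quotients}\label{SS:quot}
The \emph{ring of quotients} $R_\G=\varinjlim_{J\in\G}\Hom_R(J,R)$ is a commutative ring containing $R$. No member of $\G$ annihilates a non-zero element of $R_\G$, whereas every element of $K:=R_\G/R$ is annihilated by a member of $\G$. One says that $R\to R_\G$ is a \emph{perfect localisation} if it is a flat ring epimorphism and $\G=\{J\mid JR_\G=R_\G\}$.

Every multiplicative subset $S$ of $R$ defines a Gabriel topology
\[
\G_S=\{J\leq R\mid J\cap S\neq\emptyset\}.
\]
Suppose that $\G=\G_S$. Then $S\subseteq\Sigma$ by faithfulness, and the ideals $sR$ with $s\in S$ form a basis of $\G$. Hence $R_\G=S^{-1}R$, the map $R\to R_\G$ is a perfect localisation, and $\D_\G$ consists of the modules $D$ with $sD=D$ for all $s\in S$.

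Let $W$ be the set of prime ideals of $R$ which are not in $\G$. The next fact is well known.

\begin{lem}\label{L:primes}
An ideal belongs to $\G$ if and only if it is contained in no $\p\in W$.
\end{lem}
\begin{proof}
Necessity holds because $\G$ is a filter. Let $I\notin\G$. As $\G$ is finitely generated, Zorn's lemma gives an ideal $\p\supseteq I$ which is maximal among the ideals outside $\G$. If $a,b\notin\p$, then $\p+abR$ contains $(\p+aR)(\p+bR)\in\G$, so $ab\notin\p$. Thus $\p\in W$.
\end{proof}

\subsection{When $R_\G$ is a perfect ring}

\begin{prop}\label{P:regular}
If $R_\G$ is a perfect ring, then $\G=\G_\Sigma$ and $R_\G=Q$.
\end{prop}
\begin{proof}
Let $S$ be the set of elements of $R$ which are units in $R_\G$, and let $\n_1,\dots,\n_k$ be the maximal ideals of $R_\G$. Each $\n_i$ has a non-zero annihilator in $R_\G$, so an ideal $J\in\G$ lies in none of the primes $\n_i\cap R$. By prime avoidance, $J$ meets $S$. Conversely, if $s\in S$, then $Js^{-1}\subseteq R$ for some $J\in\G$. Thus $J\subseteq sR$ and $sR\in\G$.

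It follows that $\G=\G_S$, whence $S\subseteq\Sigma$ and $R_\G=S^{-1}R$. A regular element of $R$ remains regular in the perfect ring $S^{-1}R$, so it is a unit there. Therefore $S=\Sigma$.
\end{proof}

\begin{defn}
The ring $R$ is \emph{$\G$-almost perfect} \cite{BLG} if $R_\G$ is perfect and $R/J$ is perfect for all $J\in\G$. It is \emph{almost perfect} \cite{FS} if $Q$ is perfect and $R/sR$ is perfect for all $s\in\Sigma$.
\end{defn}

Since perfectness passes to quotient rings, Proposition~\ref{P:regular} has the following consequence.

\begin{cor}\label{C:almost}
The ring $R$ is $\G$-almost perfect if and only if $\G=\G_\Sigma$ and $R$ is almost perfect.
\end{cor}

\section{When $\A$ is covering}\label{S:cov}

Throughout this section we make the following assumptions.

\begin{set}\label{set:cov}
The class $\A$ is covering. We fix an exact sequence \eqref{E:T3} and regard $R$ as a submodule of $T_0$, with $T_1=T_0/R$. Given a sequence $a_1,a_2,\dots$ in $R$, we write $b_n=a_1\cdots a_n$ and $b_0=1$.
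\end{set}

Covers enter the argument only through the next lemma.

\begin{lem}\label{L:chain}
Let $T\in\A\cap\D_\G$, let $t\in T$, and let $a_1,a_2,\dots$ be a sequence in $R$. For every large $n$ there is $g\in\End_R(T)$ such that $b_nt=b_{n+1}g(t)$.
\end{lem}
\begin{proof}
Let $P=T^{(\bbN)}$, with inclusions $\eps_n\colon T\to P$ and projections $p_n\colon P\to T$. Define $\sigma\in\End_R(P)$ by $\sigma\eps_n=\eps_n-a_{n+1}\eps_{n+1}$. This map preserves the first non-zero coordinate of an element, so it is injective. We obtain an exact sequence
\[
0\to P\xrightarrow{\sigma}P\xrightarrow{\pi}Y\to0.
\]
Since $P\in\A\cap\D_\G$, the map $\pi$ is an $\A$-precover.

We first show that the sequence splits. For $m\in\bbN$ define $h_m\in\End_R(P)$ by
\[
h_m\eps_n=a_{n+1}\cdots a_m\eps_m\quad(n<m),\qquad h_m\eps_n=\eps_n\quad(n\geq m).
\]
Then $\pi h_m=\pi$, and $h_m\sigma\eps_n=0$ for $n<m$. So each element of $\Ker\pi$ is killed by some $h_m$. Let $\phi\colon A\to Y$ be an $\A$-cover, and choose $\alpha\colon A\to P$ and $\beta\colon P\to A$ with $\pi\alpha=\phi$ and $\phi\beta=\pi$. As $\phi\beta h_m\alpha=\phi$, all the maps $\beta h_m\alpha$ are automorphisms. But $\alpha(\Ker\phi)\subseteq\Ker\pi$, so each element of $\Ker\phi$ is killed by one of them. Thus $\phi$ is injective. It is surjective because $\pi$ is, and $\alpha\phi^{-1}$ is a section of $\pi$.

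Now choose $\rho\in\End_R(P)$ with $\rho\sigma=\id_P$. Composing the telescoping identity
\[
\eps_0=\sigma\sum_{k=0}^nb_k\eps_k+b_{n+1}\eps_{n+1}
\]
with $p_n\rho$ gives $p_n\rho\eps_0=b_n\id_T+b_{n+1}p_n\rho\eps_{n+1}$. The element $\rho\eps_0(t)$ has finite support, so the left-hand side kills $t$ when $n$ is large. Take $g=-p_n\rho\eps_{n+1}$.
\end{proof}

We apply this to $T_0$ in order to study $R_\G$, and then to $T_1$ in order to study the rings $R/J$.

\begin{lem}\label{L:uniform}
For each sequence $a_1,a_2,\dots$ in $R$ there is $n_0$ such that $b_nD=b_{n+1}D$ for all $n\geq n_0$ and all $D\in\D_\G$.
\end{lem}
\begin{proof}
Lemma~\ref{L:chain}, applied to $1\in R\subseteq T_0$, gives $n_0$ such that $b_n\in b_{n+1}T_0$ for $n\geq n_0$. Let $D\in\D_\G$ and $d\in D$. Since $\Ext^1_R(T_1,D)=0$, there is $f\colon T_0\to D$ with $f(1)=d$. Hence $b_nd=f(b_n)\in b_{n+1}D$.
\end{proof}

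\begin{prop}\label{P:RG}
In Setting~\ref{set:cov}, $\G=\G_S$ for a multiplicative subset $S$ of $R$, and $R_\G$ is a perfect ring.
\end{prop}
\begin{proof}
We claim that for each $\p\in W$ there is an element $c_\p\notin\p$ such that
\begin{equation}\label{E:cp}
\q\in W\ \text{ and }\ c_\p\notin\q\quad\Longrightarrow\quad\q\subseteq\p.
\end{equation}
Suppose that there is none, and construct a sequence in $R\setminus\p$ as follows. Given $a_1,\dots,a_n$, their product $b_n$ is outside $\p$, so there is $\q_n\in W$ with $b_n\notin\q_n$ and $\q_n\nsubseteq\p$. Choose $a_{n+1}\in\q_n\setminus\p$. The field of fractions $D_n$ of $R/\q_n$ belongs to $\D_\G$, since no member of $\G$ is contained in $\q_n$. But $b_nD_n\neq0=b_{n+1}D_n$ for every $n$, contrary to Lemma~\ref{L:uniform}. This proves the claim.

The ideal generated by all the $c_\p$ lies in no prime of $W$, so it is in $\G$ by Lemma~\ref{L:primes}. As $\G$ is finitely generated, finitely many of these elements, say $c_{\p_1},\dots,c_{\p_k}$, already generate an ideal in $\G$. Each $\q\in W$ must then omit some $c_{\p_i}$, and so $\q\subseteq\p_i$ by \eqref{E:cp}. By Lemma~\ref{L:primes} again, an ideal is in $\G$ exactly when it lies in none of $\p_1,\dots,\p_k$. Prime avoidance now gives $\G=\G_S$ for $S=R\setminus(\p_1\cup\dots\cup\p_k)$.

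In particular $R_\G=S^{-1}R\in\D_\G$. Every element of $S^{-1}R$ is a unit times an element of $R$. Hence Lemma~\ref{L:uniform} with $D=R_\G$ verifies condition (iii) of Proposition~\ref{P:perfect}.
\end{proof}

\begin{prop}\label{P:RJ}
In Setting~\ref{set:cov}, $R/J$ is a perfect ring for every $J\in\G$.
\end{prop}
\begin{proof}
By Proposition~\ref{P:RG} we may assume that $J=sR$ with $s\in S$. Choose $x\in T_0$ with $sx=1$, so that $t=x+R\in T_1$ satisfies $st=0$. Let $a_1,a_2,\dots$ be a sequence in $R$. For large $n$, Lemma~\ref{L:chain} gives $g\in\End_R(T_1)$ with $b_nt=b_{n+1}g(t)$. Write $g(t)=y+R$. Then $sy\in R$, because $sg(t)=0$, and
\[
b_nx-b_{n+1}y\in R.
\]
Multiplying by $s$ we get $b_n-b_{n+1}(sy)\in sR$. Thus $b_n$ and $b_{n+1}$ generate the same ideal of $R/sR$, and Proposition~\ref{P:perfect} applies.
\end{proof}

\section{When $R$ is almost perfect}\label{S:converse}

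\subsection{Modules of flat dimension at most one}
Our aim is to identify $\A$ under the following assumptions, which by Corollary~\ref{C:almost} amount to $R$ being $\G$-almost perfect.

\begin{set}\label{set:ap}
The ring $R$ is almost perfect and $\G=\G_\Sigma$. A module is called \emph{torsion} if each of its elements is killed by a regular element of $R$.
\end{set}

The first lemma holds over any commutative ring.

\begin{lem}\label{L:nakayama}
Let $Y$ and $D$ be modules, and let $s\in R$ be such that each element of $Y$ is killed by a power of $s$. If $E=\Ext^1_R(Y,D)$ satisfies $sE=E$, then $E=0$.
\end{lem}
\begin{proof}
Let $\theta$ be the endomorphism of $Y^{(\bbN)}$ which maps the $n$th summand to the $(n+1)$st by multiplication by $s$. Each element is killed by a power of $\theta$, so $\id-\theta$ is an automorphism. The automorphism which it induces on $\Ext^1_R(Y^{(\bbN)},D)\cong E^{\bbN}$ is
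\[
(\xi_n)_n\mapsto(\xi_n-s\xi_{n+1})_n.
\]
Given $\xi_0\in E$, choose successively $\xi_{n+1}\in E$ with $s\xi_{n+1}=\xi_n$. The sequence $(\xi_n)_n$ is mapped to zero, so $\xi_0=0$.
\end{proof}

\begin{lem}\label{L:torsion}
In Setting~\ref{set:ap}, every torsion module $Y\in\F_1$ belongs to $\A$.
\end{lem}
\begin{proof}
For a regular maximal ideal $\m$, let $Y(\m)$ be the submodule of those $y\in Y$ with $\m\subseteq\sqrt{\Ann y}$. Each cyclic submodule of $Y$ is a module over some $R/sR$ with $s\in\Sigma$, and this ring is a finite product of local rings with nil maximal ideals. Hence $Y=\sum_\m Y(\m)$. The sum is direct. Indeed, if $y$ lies in $Y(\m)$ and in $Y(\m_1)+\dots+Y(\m_k)$ with all $\m_i\neq\m$, then $\sqrt{\Ann y}$ contains $\m+\bigcap_i\m_i=R$.

As $\F_1$ is closed under direct summands and $\A$ under direct sums, we may assume that $Y=Y(\m)$. Fix a regular element $s\in\m$. Each element of $Y$ is killed by a power of $s$.

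Let $D\in\D_\G$. The kernel $F$ of an epimorphism from a free module onto $Y$ is flat, so $F/sF$ is projective over the perfect ring $R/sR$. By \eqref{E:change},
\[
\Ext^2_R(Y,D[s])\cong\Ext^1_R(F,D[s])\cong\Ext^1_{R/sR}(F/sF,D[s])=0.
\]
The exact sequence $0\to D[s]\to D\xrightarrow{s}D\to0$ now shows that multiplication by $s$ is surjective on $\Ext^1_R(Y,D)$. By Lemma~\ref{L:nakayama}, $\Ext^1_R(Y,D)=0$.
\end{proof}

\begin{prop}\label{P:F1}
In Setting~\ref{set:ap}, $\A=\clP_1=\F_1$.
\end{prop}
\begin{proof}
We know that $\A\subseteq\clP_1\subseteq\F_1$. Let $Y\in\F_1$. The $Q$-module $\Sigma^{-1}Y$ has flat dimension at most one, so it is projective, as $Q$ is perfect. Choose a projective $Q$-module $P$ such that $\Sigma^{-1}Y\oplus P$ is free over $Q$, and put $Z=Y\oplus P$. Since $P$ is flat over $R$, we have $Z\in\F_1$.

After clearing denominators, the free $Q$-module $\Sigma^{-1}Z$ has a basis of the form $(z_i/1)_i$ with $z_i\in Z$. As $R\subseteq Q$, the $z_i$ generate a free $R$-submodule $L$ of $Z$, and $Z/L$ is torsion. For every module $M$ there is an exact sequence
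\[
0=\Tor^R_2(Z,M)\to\Tor^R_2(Z/L,M)\to\Tor^R_1(L,M)=0.
\]
So $Z/L\in\F_1$, and $Z/L\in\A$ by Lemma~\ref{L:torsion}. Since $L\in\A$, the extension $Z$ and its summand $Y$ are in $\A$.
\end{proof}

\subsection{The endomorphism ring of $K$}
Let $\fR=\End_R(K)$, where $K=R_\G/R$. We give $\fR$ the \emph{finite topology}, in which the annihilators of the finite subsets of $K$ form a basis of neighbourhoods of zero. Following \cite{Pos2}, a topological ring is called \emph{pro-perfect} if it is separated and complete, its open two-sided ideals form a basis at zero, and its quotients by these ideals are perfect.

\begin{lem}\label{L:End}
Suppose that $\G=\G_\Sigma$. Then the ideals $s\fR$ with $s\in\Sigma$ form a basis at zero in $\fR$, and $\fR\cong\varprojlim_{s\in\Sigma}R/sR$ as topological rings. Moreover, $\fR$ is pro-perfect if and only if $R/sR$ is perfect for every $s\in\Sigma$.
\end{lem}
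\begin{proof}
Here $K=Q/R$ is the directed union of the submodules $K[s]=s^{-1}R/R\cong R/sR$ with $s\in\Sigma$. These are cyclic and stable under all endomorphisms of $K$. So restriction gives surjective ring homomorphisms
\[
\fR\to\End_R(K[s])=R/sR,
\]
their kernels form a basis of the finite topology, and $\fR$ is the inverse limit of the rings $R/sR$. In particular, $\fR$ is commutative, separated and complete. An endomorphism kills $K[s]$ exactly when it factors through the epimorphism $s\colon K\to K$, so the kernels are the ideals $s\fR$. Finally, the quotients of $\fR$ by open ideals are precisely the quotient rings of the rings $R/sR$.
\end{proof}

\subsection{The main theorem}
Conditions (i)--(iv) below, together with the assertions on the localisation and its projective dimension, make up \cite[Theorem 8.19]{BLG}.

\begin{thm}\label{T:main}
Let $R$ be a commutative ring, let $(\A,\D_\G)$ be a $1$-tilting cotorsion pair with Gabriel topology $\G$, and let $\fR=\End_R(R_\G/R)$ with the finite topology. The following conditions are equivalent.
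\begin{enumerate}
\item[(i)] $\A$ is closed under direct limits.
\item[(ii)] $\A$ is covering.
\item[(iii)] $R$ is $\G$-almost perfect.
\item[(iv)] $R_\G$ is perfect and $\fR$ is pro-perfect.
\item[(v)] $R$ is almost perfect and $\G$ is the set of all regular ideals.
\end{enumerate}
When they hold, $R\to R_\G$ is a perfect localisation and $\pdim R_\G\leq1$. Furthermore, $R_\G=Q$, $\A=\clP_1=\F_1$, and $Q\oplus Q/R$ is a $1$-tilting module with $1$-tilting class $\D_\G$.
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). The class $\A$ is precovering, so Theorem~\ref{T:Enochs} applies.

(ii) $\Rightarrow$ (iii). Combine Propositions~\ref{P:RG} and~\ref{P:RJ}.

(iii) $\Rightarrow$ (v). This is Corollary~\ref{C:almost}.

(v) $\Rightarrow$ (i). By Proposition~\ref{P:F1}, $\A=\F_1$. This class is closed under direct limits because $\Tor$ commutes with them.

(iv) $\Leftrightarrow$ (v). Under either condition, $\G=\G_\Sigma$ and $R_\G=Q$ is perfect; for (iv) this follows from Proposition~\ref{P:regular}. Now apply Lemma~\ref{L:End}.

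Assume these conditions. Since $\G=\G_\Sigma$, the map $R\to R_\G=Q$ is a perfect localisation by Subsection~\ref{SS:quot}. Since $Q$ is flat, $Q\in\F_1=\clP_1$. The module $V=Q\oplus Q/R$ lies in $\D_\G$ and in $\F_1=\clP_1=\A$. In view of the sequence $0\to R\to Q\to Q/R\to0$, it is therefore $1$-tilting. Its $1$-tilting class contains $\D_\G$ because $V\in\A$, and is contained in $\D_\G$ because it equals $\Gen(V)$.
\end{proof}

The regular ideals of any commutative ring form a faithful finitely generated Gabriel topology. Hence condition (v) gives the following.

\begin{cor}\label{C:unique}
Over a commutative ring $R$, at most one $1$-tilting cotorsion pair has a covering left class. Such a pair exists if and only if $R$ is almost perfect, and it is then $(\clP_1,\D_{\G_\Sigma})$.
\end{cor}

\begin{expl}
Let $R$ be noetherian, so that $Q$ and the rings $R/sR$ are perfect exactly when they are artinian. The ring $Q$ is artinian if and only if $R$ has no embedded primes. In that case the regular primes are the non-minimal ones, so all the rings $R/sR$ with $s\in\Sigma$ are artinian if and only if $\dim R\leq1$. Thus some $1$-tilting cotorsion pair over $R$ provides for covers if and only if $R$ is Cohen-Macaulay of dimension at most one. For $R=\bbZ$ the pair is that of all abelian groups and divisible groups, in agreement with \cite[Example 8.20]{BLG}.
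\end{expl}

\end{document}
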